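\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cyl}{\mathbb S}
\newcommand{\sph}{\widehat{\mathbb S}}
\newcommand{\fluid}{\mathscr D}
\newcommand{\hfluid}{\widehat{\mathscr D}}
\newcommand{\conf}{\mathcal D}
\newcommand{\F}{\mathscr F}
\newcommand{\sol}{\mathscr Z}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\id}{\operatorname{id}}
\setlist[enumerate]{label=\rm(\alph*)}

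\begin{document}
\title{Global continuation of hollow vortex streets up to collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hollow vortex street is a periodic steady flow of an ideal fluid around cores of constant pressure. We study streets whose cores share the same pressure, keeping the circulations, velocity, and period fixed. Every isolated point vortex street, degenerate or not, can be desingularized, and isolation cannot be dropped. Outside an explicit finite union of hypersurfaces in parameter space, point vortex streets exist and each one starts a global curve of streets with convex cores that ends in a collision. If the circulations have mixed signs, counter-rotating cores collide. Otherwise the curve covers the whole admissible range of pressures and tends to a flat vortex sheet. We also classify the von K\'arm\'an streets and find their limiting shapes, which are triangles in the staggered case. The proofs use a finite-dimensional reformulation that becomes holomorphic in the point vortex limit.
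\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rows of concentrated vortices form behind obstacles and in shear layers. In the hollow vortex model, each vortex is a bubble of constant pressure with circulation around it, and the flow is an exact solution of the free boundary Euler equations. Baker, Saffman, and Sheffield~\cite{BSS} found an explicit row with one hollow vortex per period. Crowdy and Green~\cite{CG} expressed von K\'arm\'an streets through special functions, with parameters determined numerically, and Eremenko and Lundberg~\cite{EL} gave examples with two co-rotating vortices per period. For the related problem of vortex patches, see~\cite{JQW} and its references.

General existence results start from point vortices. Traizet~\cite{T} proved that a non-degenerate periodic configuration is a limit of small hollow vortices. Oikonomou and Walsh~\cite{OW}, building on Chen, Walsh, and Wheeler~\cite{CWW}, constructed global curves of streets. Their main theorem says that at least one of several things happens at the end of the curve: the conformal map degenerates, a boundary meets itself or another boundary, the boundary speed tends to $0$ or $\infty$, or the parameters are unbounded. It does not say which. In this paper we construct global curves of streets with equal core pressures, without assuming non-degeneracy, and determine how they end.

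\subsection{Steady hollow vortices}

Fix a period $T>0$, an integer $M\ge2$, nonzero real circulations $\gamma_1,\dots,\gamma_M$, and $c\in\C$. We call $(\gamma,c,T)$ the \emph{data}. Write $\gamma_I=\sum_{k\in I}\gamma_k$ and $\sigma=\gamma_1+\dots+\gamma_M$, and let $\cyl=\C/T\mathbb Z$. We work in the frame moving with velocity $\bar c$, and denote by $U=u-iv$ the complex velocity in that frame.

A \emph{street} consists of a constant $q>0$, disjoint closed Jordan domains $K_1,\dots,K_M\subset\cyl$ (the \emph{cores}) with $C^2$ boundaries $\Gamma_k$, and a function $U$, holomorphic in $\fluid=\cyl\setminus\bigcup K_k$ and continuous up to the boundary, such that
\begin{subequations}\label{problem}
\begin{gather}
U\,dz \text{ is real and } |U|=q \text{ along }\Gamma_k,\qquad \int_{\Gamma_k}U\,dz=\gamma_k,\\
U\to U_\pm:=-c\mp\frac{\sigma}{2T}\qquad\text{as }\im z\to\pm\infty .
\end{gather}
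\end{subequations}
Here $\Gamma_k$ is oriented counterclockwise. This is the problem of~\cite{OW} with all Bernoulli constants equal, which is the isobaric problem of~\cite{T}. Solutions can exist only if $c\sigma=0$, that is, $U_+^2=U_-^2$; see~\cite{T}. We assume this throughout and put $q_*=|U_\pm|$.

The \emph{gap} $d$ of a street is the least distance between two different cores in the plane, periodic translates included. The \emph{height} $H$ is the width of the narrowest horizontal strip containing all the cores.

\subsection{Steady point vortices}

Let $\Theta(z)=\frac1{2iT}\cot\frac{\pi z}{T}$. This function is odd, has residue $1/(2\pi i)$ at $0$, and tends to $\mp1/(2T)$ as $\im z\to\pm\infty$. Distinct points $\zeta_1,\dots,\zeta_M\in\cyl$ form a \emph{steady configuration} if
\[
\V_k:=\sum_{j\ne k}\gamma_j\Theta(\zeta_k-\zeta_j)-c=0\qquad\text{for }k=1,\dots,M.
\]
These equations are dependent, since
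\begin{equation}\label{dependence}
\textstyle\sum_k\gamma_k\V_k=-c\sigma .
\end{equation}
A steady configuration is \emph{isolated} if the only nearby ones with the same data are its translates. It is \emph{non-degenerate} if $(\partial\V_k/\partial\zeta_j)$ has complex rank $M-1$.

We call the data \emph{non-resonant} if $q_*>0$ and
\begin{align}
\gamma_I\notin\{0,2Tc\}&\qquad\text{for all }\emptyset\ne I\subsetneq\{1,\dots,M\},\label{R1}\\
\sum_{j,k\in I,\ j<k}\gamma_j\gamma_k\ne0&\qquad\text{for all $I$ with }|I|\ge2.\label{R2}
\end{align}
This excludes finitely many hypersurfaces in each of the families $\{c=0\}$ and $\{\sigma=0\}$. It always holds if the circulations have the same sign.

\subsection{Statement of results}

Streets and configurations are identified with their translates. The regularity of a curve of streets refers to the coordinates of Section~\ref{formulation}.

\begin{theorem}[Desingularization]\label{local}\leavevmode
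\begin{enumerate}
\item Every isolated steady configuration is the endpoint of a real-analytic arc of streets with the same data, along which $q\to\infty$ and the cores shrink to the given points.
\item There is a steady configuration with $M=4$ that is not a limit of streets with the same data.
\end{enumerate}
\end{theorem}

For non-degenerate configurations, part (a) is due to Traizet~\cite{T}. The hypothesis in~\cite{OW} is instead that the differential of $\V$ with respect to all of $\zeta,\gamma,c,T$ is onto $\C^M$. By~\eqref{dependence}, if $\sigma=0$ then $\sum\gamma_kD\V_k$ takes values in $c\R$ at a steady configuration. That hypothesis therefore fails for every translating configuration, and the translating examples in~\cite{OW} depend on symmetry reductions. See also Remark~\ref{varying}.

Our main result is the following.

\begin{theorem}[Global continuation]\label{global}
Let the data be non-resonant. Then steady configurations exist, and every one of them is the initial point of an injective continuous curve $\mathscr C$, parameterized by $s\in[0,\infty)$ and real-analytic off a discrete set, with these properties.
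\begin{enumerate}
\item For $s>0$, the curve consists of streets with the given data and strictly convex, real-analytic cores, except that it may pass through finitely many degenerate steady configurations.
\item \textup{(Collision)} The height $H(s)$ is bounded, and $d(s)\to0$ as $s\to\infty$.
\item If the circulations have mixed signs, then the least distance between cores of opposite sign tends to $0$.
\item If the circulations have the same sign, then there are no exceptional points in \textup{(a)}. Moreover $q(s)\to q_*$, $H(s)\to0$, and $K_k(s)$ converges up to translation to a horizontal segment of length $T\gamma_k/\sigma$. Streets with these data exist if and only if $q>q_*$.
\end{enumerate}
\end{theorem}

Thus the list of alternatives in~\cite[Theorem 1.2]{OW} is replaced by one outcome, and no parameter needs to be adjusted along the curve. We stress that $\mathscr C$ is in general not the curve of~\cite{OW}, whose cores have equal conformal radii and possibly different pressures. For resonant data we obtain the weaker Theorem~\ref{prelim}. In case (c) we do not determine the limit of $q(s)$ in general. For von K\'arm\'an streets, however, the description is complete.

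\begin{theorem}[Von K\'arm\'an streets]\label{karman}
Let $M=2$, $\gamma_1=-\gamma_2=\gamma>0$, and $c\in\C$.
\begin{enumerate}
\item A street exists if and only if $q>|c|$ and $c\ne\pm\gamma/(2T)$. It is unique, and $K_2$ is a point reflection of $K_1$.
\item Fix $c\notin\{0,\pm\gamma/(2T)\}$ and let $q\searrow|c|$. If $c$ is real and $|c|<\gamma/(2T)$, then $K_1$ converges up to translation to an isosceles triangle with horizontal base of length $T$ and perimeter $\gamma/|c|$. Otherwise it converges to a segment of length $\gamma/(2|c|)$ parallel to $\bar c$.
\end{enumerate}
\end{theorem}

The first case in (b) is that of staggered streets, and it confirms the corners suggested by the computations in~\cite{CG}. Oikonomou and Walsh ask whether corners also form along their curve $\mathscr C_{\rm vk}$, on which $c$ varies. Corollary~\ref{nocorners} shows that they do not.

\subsection{Plan of the paper}

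In Section~\ref{representations} we choose a conformal coordinate in which $U$ is a rational function, so that the fluid domain is bounded by a lemniscate. This is a version of the Bell representation of Jeong and Taniguchi~\cite{JT}. In Section~\ref{formulation} the problem becomes a system of $2M-2$ complex equations, all of whose solutions are embedded. At $q=\infty$ the system is holomorphic, so every isolated configuration has positive Brouwer degree. This gives the local result in Section~\ref{localsection}. It also prevents the branch from closing up, which is the starting point of Section~\ref{globalsection}. Section~\ref{applications} reduces the von K\'arm\'an problem to the maximization of a strictly concave function.

\subsection*{Notation}
The sphere $\sph=\cyl\cup\{\pm i\infty\}$ has the coordinate $e^{2\pi iz/T}$, and $\hfluid=\fluid\cup\{\pm i\infty\}$. The unit disc and circle are $\mathbb D$ and $\mathbb T$. Compact sets converge in the Hausdorff metric. We write $\per$ for the perimeter of a compact convex set, a segment being counted twice.

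\section{Representations of the flow}\label{representations}

\subsection{Vortex sheets}

The following facts are known; see~\cite{T}.

\begin{lemma}[Convexity]\label{convex}
For every street, $|U|<q$ on $\hfluid$, and in particular $q>q_*$. Each $\Gamma_k$ is real-analytic, with positive curvature and length $|\gamma_k|/q$, and $U$ maps it diffeomorphically onto the circle of radius $q$.
\end{lemma}

\begin{proof}
Pull back by the exterior Riemann map of $K_k$. Then $U$ and $U\,dz$ extend across the circle by reflection, and hence so does $dz$. This gives analyticity. Since $\gamma_k\ne0$, $U$ is not constant, so $|U|<q$ by the maximum principle. By Hopf's lemma, $\arg U$ has negative derivative along $\Gamma_k$. As $U\,dz=\operatorname{sgn}(\gamma_k)\,q\,|dz|$, the tangent angle has positive derivative, and it increases by $2\pi$ in total.
\end{proof}

Let $\mu_k$ be the measure $\operatorname{sgn}(\gamma_k)\,q\,|dz|$ on $\Gamma_k$, which has mass $\gamma_k$. Cauchy's formula on the cylinder gives
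\begin{equation}\label{sheet}
U=-c+\sum_k\int\Theta(\,\cdot-z)\,d\mu_k(z)\qquad\text{in }\fluid .
\end{equation}
Because $U^2dz=q^2d\bar z$ along $\Gamma_k$, we also have
\begin{equation}\label{moments}
\int_{\Gamma_k}U^2\,dz=0,\qquad\int_{\Gamma_k}z\,U^2\,dz=-2iq^2\operatorname{area}(K_k).
\end{equation}
For a point vortex configuration we set $q=\infty$, $K_k=\{\zeta_k\}$, and $\mu_k=\gamma_k\delta_{\zeta_k}$, and define $U$ by~\eqref{sheet}. If the cores converge along a sequence, then by~\eqref{sheet} a subsequence of the velocities converges locally uniformly off the limiting cores.

\subsection{Lemniscate domains}

Let $\mathbb X$ be the set of $x=(\alpha_1,\dots,\alpha_M,\zeta_1,\dots,\zeta_M)$ such that the $\alpha_k\in\C$ are nonzero with sum $\sigma$, the $\zeta_k\in\cyl$ are distinct, and $\zeta_M=0$. In the coordinates $(\alpha_k,e^{2\pi i\zeta_k/T})_{k<M}$ it is an open subset of $\C^{2M-2}$. For $x\in\mathbb X$ define
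\[
R(\zeta)=-c+\sum_k\alpha_k\Theta(\zeta-\zeta_k),\qquad R_\gamma(\zeta)=-c+\sum_k\gamma_k\Theta(\zeta-\zeta_k).
\]
These are rational functions of degree $M$ on $\sph$ with values $U_\pm$ at $\pm i\infty$. Let $\varrho(x)$ be the largest of $q_*$ and the moduli of the critical values of $R$, and let
\[
\mathcal O=\{(x,\eps)\in\mathbb X\times\R:|\eps|\varrho(x)<1\}.
\]
This set is open. On the disc $|t|<1/\varrho(x)$, the function $1/R$ has $M$ inverse branches $\phi_k(t)$, with $\phi_k(0)=\zeta_k$ and $\phi_k'(0)=\alpha_k/(2\pi i)$. They are univalent, have disjoint images in $\cyl$, and are holomorphic in $(x,t)$. For $(x,\eps)\in\mathcal O$ our conformal domain is
\[
\conf=\{\zeta\in\sph:|R(\zeta)|<1/|\eps|\}=\sph\setminus\textstyle\bigcup_k\phi_k(\{|t|\le|\eps|\}).
\]

\begin{lemma}[Potential]\label{potential}
For $\eps\neq0$ there is a unique form $dW=R_\gamma\,d\zeta+dh$, with $h$ holomorphic on $\overline\conf$, that is real along $\partial\conf$. If we put $h=0$ for $\eps=0$, then $dW/d\zeta$ is real-analytic in $(x,\eps,\zeta)$ for $(x,\eps)\in\mathcal O$ and $\zeta\in\conf\cap\cyl$.
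\end{lemma}

\begin{proof}
If $h$ is holomorphic on $\overline\conf$ and $\im h$ is locally constant on $\partial\conf$, then its Dirichlet integral $\int_{\partial\conf}\re h\,d\im h$ vanishes, so $h$ is constant. This proves uniqueness.

For existence, fix $r$ with $|\eps|<r<1/\varrho(x)$. Let $\mathcal H^-$ and $\mathcal H^+$ be the subspaces of $L^2(\{|t|=r\})^M$ spanned by the negative and the nonnegative powers of $t$. For $u\in\mathcal H^-$ set
\begin{equation}\label{cauchy}
\mathcal Cu(\zeta)=\sum_k\int_{|t|=r}u_k(t)\,\Theta(\zeta-\phi_k(t))\,\phi_k'(t)\,dt .
\end{equation}
The kernels $\Theta(\phi_j(t')-\phi_k(t))\phi_k'(t)-\delta_{jk}/(2\pi i(t'-t))$ are holomorphic in $(x,t,t')$ for $|t|,|t'|<1/\varrho$. Hence $(\mathcal Cu)\circ\phi_j=u_j+(\mathcal Gu)_j$ for $r<|t|<1/\varrho$, where $(\mathcal Gu)_j$ is holomorphic for $|t|<1/\varrho$, and $\mathcal G\colon\mathcal H^-\to\mathcal H^+$ is bounded and holomorphic in $x$. Write $\phi_k^*(R_\gamma\,d\zeta)=\gamma_k\,dt/(2\pi it)+db_k$ with $b\in\mathcal H^+$, and define the real-linear operator
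\[
\mathcal J_\eps\sum_{n\ge0}a_nt^n=\sum_{n\ge1}\eps^{2n}\bar a_nt^{-n}.
\]
It is compact $\mathcal H^+\to\mathcal H^-$ and real-analytic in $\eps$ for $|\eps|<r$. Suppose that
\begin{equation}\label{fixedpoint}
u=\mathcal J_\eps(b+\mathcal Gu).
\end{equation}
Then $u$ is holomorphic for $|t|>\eps^2\varrho$, so $h=\mathcal Cu$ extends to $\overline\conf$. Also $u_k+b_k+(\mathcal Gu)_k$ has constant imaginary part on $|t|=|\eps|$, which is the boundary condition. The same argument with $b=0$, together with the first paragraph, shows that $I-\mathcal J_\eps\mathcal G$ is injective. It is therefore invertible, and~\eqref{fixedpoint} has a solution depending real-analytically on $(x,\eps)$. As $r$ can be taken arbitrarily close to $|\eps|$, the lemma follows.
\end{proof}

\subsection{Injectivity and conformality}

Both properties turn out to be automatic. The count of zeros on the double used below is a standard device for such problems; compare~\cite{EL,T}.

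\begin{lemma}[Embeddedness]\label{embedded}
Let $\Sigma$ be a compact bordered Riemann surface of genus zero with $M$ boundary curves, and let $G\colon\Sigma\to\overline{\mathbb D}$ be holomorphic and map each boundary curve diffeomorphically onto $\mathbb T$. Let $\omega$ be a form, holomorphic on $\Sigma$ except for two interior simple poles with residues $\pm T/(2\pi i)$. Suppose that $G\omega$ is real along $\partial\Sigma$ and that $\omega$ has zero period on each boundary curve. Then $f=\int\omega$ maps $\Sigma$ diffeomorphically onto the complement in $\sph$ of $M$ open convex discs with disjoint closures.
\end{lemma}

\begin{proof}
The function $G$ has $M$ zeros. The form $G\omega$ extends by reflection to the double of $\Sigma$, which has genus $M-1$. If $\omega$ has $n$ interior zeros and $n'$ boundary zeros, the degree of the divisor of $G\omega$ is $2(M+n-2)+n'=2M-4$. Thus $n=n'=0$. The periods of $\omega$ lie in $T\mathbb Z$, so $f\colon\Sigma\to\sph$ is a local diffeomorphism, including at the two poles.

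Traverse a boundary curve with $\Sigma$ on the right. Then $\arg G$ decreases by $2\pi$, and $df=\pm\overline G\,|df|$ with a fixed sign. The image is a closed plane curve whose tangent turns monotonically once counterclockwise, so it bounds a convex disc lying on its left. Gluing these $M$ discs to $\Sigma$ extends $f$ to a local homeomorphism from a closed connected surface to $\sph$. This is a covering of a sphere, and hence a bijection.
\end{proof}

\section{Finite-dimensional formulation}\label{formulation}

\subsection{The equations}

We look for a conformal map $f$ on $\conf$ with $U\circ f=R$ and $q=1/\eps$. The Bernoulli condition then holds by the definition of $\conf$, and the kinematic condition forces $df=dW/R$. What remains is to remove the poles and periods of this form. Let $\ell_k=\phi_k(\{|t|=r\})$, where $|\eps|<r<1/\varrho$, and put
\[
\eta=\frac{dW}{R}-d\zeta,\qquad A_k=\sum_j\int_{\ell_j}\Theta(\zeta-\zeta_k)\,\eta,\qquad B_k=\int_{\ell_k}R\,dW .
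\]
These integrals do not depend on $r$. By Lemma~\ref{potential}, the map
\[
\F=(A_1,\dots,A_{M-1},B_1,\dots,B_{M-1})\colon\mathcal O\to\C^{2M-2}
\]
is real-analytic. Let $\sol=\F^{-1}(0)\cap\{\eps\ge0\}$ and $\sol_0=\sol\cap\{\eps=0\}$.

\begin{proposition}[Equivalence]\label{equivalence}\leavevmode
\begin{enumerate}
\item The map $\F(\,\cdot\,,0)$ is holomorphic. It vanishes exactly when $\alpha=\gamma$ and $\zeta_1,\dots,\zeta_M$ is a steady configuration, and there its Jacobian is invertible exactly when the configuration is non-degenerate.
\item The points of $\sol$ with $\eps>0$ correspond bijectively to the streets with $q=1/\eps$, through $df=dW/R$, $\hfluid=f(\conf)$, and $U\circ f=R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) At $\eps=0$ we have $dW=R_\gamma\,d\zeta$, and the residue theorem gives
\[
A_k=\gamma_k/\alpha_k-1,\qquad B_k=\alpha_k\V_k+\gamma_k\V_k^\alpha,
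\]
where $\V_k^\alpha$ is $\V_k$ with $\gamma$ replaced by $\alpha$. The equations for $k=M$ follow from the others by $\sum\alpha_k=\sigma$ and~\eqref{dependence}. The Jacobian is block triangular, with an invertible block from the $A_k$ and the block $(2\gamma_k\partial\V_k/\partial\zeta_j)_{j,k<M}$. The full matrix $(\gamma_k\partial\V_k/\partial\zeta_j)$ has zero row and column sums, which gives the last claim.

(b) Let $\F(x,\eps)=0$ with $\eps>0$. The form $R\,dW$ is holomorphic in $\conf$ except at $\pm i\infty$, so $\sum_{k\le M}B_k=T(U_-^2-U_+^2)=0$. Hence $B_M=0$ too. Along $\partial\conf$ the form $dW/R$ is the conjugate of $\eps^2R\,dW$. Therefore
\begin{equation}\label{periods}
\int_{\ell_k}\eta=\eps^2\,\overline{B_k}=0\qquad\text{for }k=1,\dots,M.
\end{equation}
Next, $R\eta=(R_\gamma-R)\,d\zeta+dh$ is holomorphic on $\overline\conf$, including $\pm i\infty$. So the poles of $\eta$ are bounded by the zero divisor $Z$ of $R$, which has degree $M$. Let $\mathcal L$ be the $(M+1)$-dimensional space of rational functions with at most simple poles at the $\zeta_k$. It is spanned by $1$, $R$, and $\Theta(\,\cdot-\zeta_k)$ for $k<M$. For each of these functions $\psi$ we have $\int_{\partial\conf}\psi\eta=0$, by~\eqref{periods}, Cauchy's theorem, and $A_k=0$ respectively. Only the multiples of $R$ in $\mathcal L$ vanish on $Z$, so elements of $\mathcal L$ realize arbitrary jets along $Z$. By the residue theorem, $\eta$ has no poles. Lemma~\ref{embedded} now applies with $G=\eps R$ and $\omega=d\zeta+\eta$, and $U=R\circ f^{-1}$ satisfies~\eqref{problem}.

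Conversely, take a street. By Lemma~\ref{convex}, we can use $U$ to weld a copy of $\{|w|\ge q\}\cup\{\infty\}$ to the fluid domain along each $\Gamma_k$. The result is a sphere, on which $U$ extends to a meromorphic function $R$ with $M$ simple poles and no critical values in $\{|w|\ge q\}$. Identify this sphere with $\sph$ in the unique way that preserves $\pm i\infty$ and puts the $M$-th pole at $0$. Since $R(\pm i\infty)=U_\pm$, the function $R$ comes from some $x\in\mathbb X$, and $(x,1/q)\in\mathcal O$. Let $f\colon\conf\to\hfluid$ be the resulting conformal map. The form $R\,df-R_\gamma\,d\zeta$ is holomorphic and has no periods, so $R\,df=dW$ by Lemma~\ref{potential}. Then $\eta=d(f-\id)$ is holomorphic and exact, and all $A_k$ and $B_k$ vanish.
\end{proof}

With a suitable constant of integration, $f$ and the cores depend continuously on the point of $\sol$. This includes $\eps=0$, where $f=\id$, because $K_k$ lies inside $f(\ell_k)$ and has perimeter $\eps|\gamma_k|$.

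\subsection{Compactness}

\begin{proposition}[Compactness]\label{compact}
Let $\delta>0$. Every sequence in $\sol$ with $d\ge\delta$ and $H\le1/\delta$ has a subsequence that converges in $\sol$.
\end{proposition}

\begin{proof}
Suppose a core contains a chord with vector $v$, where $|\re v|>T$. Its distance to its own translate is then at most $TH/|\re v|$. So the cores have bounded diameters, and $\eps_n=\per(K_k^n)/|\gamma_k|$ is bounded. After translating and passing to a subsequence, $\eps_n\to\eps$, the cores converge to disjoint compact convex sets $K_k$, and $U_n\to U$ locally uniformly on the connected set $\hfluid=\sph\setminus\bigcup K_k$.

Surround the $K_k$ by smooth curves $C_k$ that bound disjoint closed discs. Since $\int_{C_k}U\,dz=\gamma_k$, the function $U$ is not constant. Thus $|U|<1/\eps$ on $\hfluid$, and
\[
m:=\max\Big\{q_*,\ \max_k\max_{C_k}|U|\Big\}<1/\eps .
\]

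Drop the normalization $\zeta_M=0$ for the moment, and require instead that $f_n^{-1}(z)-z\to0$ as $z\to+i\infty$. In the coordinate $e^{2\pi iz/T}$, the maps $f_n^{-1}$ are univalent, fix $0$ and $\infty$, and have derivative $1$ at $0$. By Koebe's distortion theorem, a subsequence converges on $\hfluid$ to a univalent map $\chi$. The curves $\chi(C_k)$ bound discs $E_k\subset\cyl$ with disjoint closures. Using a second curve inside $C_k$, we may assume $\zeta_k^n\to\zeta_k$ in the interior of $E_k$. Also $\alpha_k^n=\int_{C_k}U_n\,d(f_n^{-1})$ converges to some $\alpha_k$. Hence $R_n\to R$ away from the $\zeta_k$, and $R\circ\chi=U$ on the curves $C_k$.

Suppose $\alpha_k=0$. Then $R$ is holomorphic on $E_k$ and $|R|\le m$ there. For any small $\rho>0$, the set $E_k\cap\{|\zeta-\zeta_k|\ge\rho\}$ therefore lies in $\conf_n$ for large $n$, and $f_n$ is bounded on it independently of $\rho$ and $n$. It follows that
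\[
|\gamma_k|=\lim_{n\to\infty}\Big|\int_{|\zeta-\zeta_k|=\rho}f_n\,dR_n\Big|\le C\rho ,
\]
which is absurd. So, after restoring the normalization, $x_n\to x\in\mathbb X$.

By the argument principle, $R$ takes each value $w$ with $|w|>m$ once in every $E_k$. Such a $w$ has $M$ distinct preimages and is not a critical value. Hence $\varrho(x)\le m<1/\eps$, that is, $(x,\eps)\in\mathcal O$. Since $\sol$ is closed in $\mathcal O$, the proof is complete.
\end{proof}

\section{Vortex desingularization}\label{localsection}

We use the standard fact that an isolated zero of a holomorphic map $\C^n\to\C^n$ has Brouwer degree at least $1$.

\begin{proof}[Proof of Theorem~\ref{local}\,{\rm(a)}]
The configuration gives an isolated zero $x_0$ of $\F(\,\cdot\,,0)$. On every small ball about $x_0$ the degree is positive, so $\F(\,\cdot\,,\eps)$ has a zero in that ball for all sufficiently small $\eps>0$. Thus $(x_0,0)$ lies in the closure of the semianalytic set $\sol\cap\{\eps>0\}$. The curve selection lemma~\cite{L2} gives a real-analytic arc that starts at $(x_0,0)$ and otherwise lies in this set. Now apply Proposition~\ref{equivalence}.
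\end{proof}

\begin{remark}\label{varying}
A configuration that is non-degenerate in the sense of~\cite{OW} has $c=0$ and $\sigma\ne0$, and the differential of $\F$ with respect to $(x,\gamma)$ is onto there. The implicit function theorem then gives an arc of streets with varying circulations, as in~\cite{OW}. This adds to Theorem~\ref{local}(a) only for resonant data, by Lemma~\ref{count} below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{local}\,{\rm(b)}]
\emph{Step 1: a family of configurations.} Take $T=\pi$, $c=0$, $\gamma=(1,1,1,-1)$, and $\zeta_4=0$. For $k\le3$ let $p_k=\cot\zeta_k$ be the roots of $p^3+3p+\tau$, where $\tau\ne\pm2i$. (Families of this type come from Darboux transformations; see~\cite{Lo}.) With $j,k\le3$ we have
\[
\sum_{j\ne k}\frac1{p_j-p_k}=\frac{-p_k}{1+p_k^2},\qquad\prod_{j\ne k}(p_j-p_k)=3(1+p_k^2),\qquad\cot(\zeta_k-\zeta_j)=p_k+\frac{1+p_k^2}{p_j-p_k}.
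\]
These identities and $\sum p_k=0$ show that the configuration is steady. Define the strain at $\zeta_k$ by
\[
S_k=-\frac1{2\pi i}\Big(\frac{\gamma_k}3+\sum_{j\ne k}\gamma_j\csc^2(\zeta_k-\zeta_j)\Big).
\]
The same identities show that $S_4$ is constant on the family and that $S_k=-(1-p_k^2)/(3\pi i)$ for $k\le3$. Since $dp_k/d\tau=-1/(3+3p_k^2)$, the sum $\sum_k\overline{S_k}\,dS_k/d\tau$ is a nonzero multiple of
\begin{equation}\label{obstruction}
\sum_{k\le3}(1-\bar p_k^2)\frac{p_k}{1+p_k^2}.
\end{equation}
Let $\Lambda_0$ be the configuration with $\tau=-4$. Its roots are $p_1=1$ and $p_{2,3}=(-1\pm i\sqrt{15})/2$, and~\eqref{obstruction} equals $-9/2$.

The matrix $J=(\gamma_k\partial\V_k/\partial\zeta_j)$ is symmetric. Its minor with rows $1,2$ and columns $3,4$ is a nonzero multiple of $(p_1-p_3)^{-2}-(p_2-p_3)^{-2}$, which does not vanish at $\Lambda_0$. The family and its translates form a complex surface $Y\subset\V^{-1}(0)$. So $J$ has rank $2$ on $Y$ near $\Lambda_0$, and $\operatorname{dist}(z,Y)\le C|\V(z)|$ for $z$ near $\Lambda_0$.

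\emph{Step 2: expansion of nearby streets.} Suppose that the cores of a sequence of streets with these data converge to $\Lambda_0$. By Proposition~\ref{compact}, the corresponding points $(x,\eps)$ converge to the point $(x_0,0)$ representing $\Lambda_0$. Fix $r<1/\varrho(x_0)$ and expand $f\circ\phi_k=\sum_na_{k,n}t^n$. By Cauchy's estimates, $|a_{k,n}|\le Cr^{-n}$ for $n\ge0$. Since $R\,df$ is real along $|t|=\eps$, the derivative of $f\circ\phi_k$ is imaginary there. This gives
\[
a_{k,-n}=\frac{n+2}{n}\,\eps^{2n+2}\,\overline{a_{k,n+2}}\qquad\text{for }n\ge1.
\]
At $x_0$ we have $R=\gamma_k/(2\pi i(\zeta-\zeta_k))+S_k(\zeta-\zeta_k)+\cdots$, and inverting the series shows that $a_{k,3}\to-\gamma_k^2S_k/(4\pi^2)$. Up to a constant, $f-\id$ is the integral~\eqref{cauchy} of its principal parts, because the difference is holomorphic on $\sph$. Thus, locally uniformly away from the vortices,
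\[
f-\id=3\eps^4\sum_k\gamma_k\,\overline{a_{k,3}}\,\Theta(\,\cdot-\zeta_k)+o(\eps^4),\qquad U=R-(f-\id)R'+o(\eps^4).
\]
Expand the right side of the second formula in partial fractions. The coefficient of $\Theta(\,\cdot-\zeta_k)$ is $\gamma_k+o(\eps^4)$ by the circulation condition. The coefficient of $\Theta'(\,\cdot-\zeta_k)$ is $O(\eps^4)$, and it can be absorbed by moving $\zeta_k$ to a point $z_k=\zeta_k+O(\eps^4)$. We obtain
\[
U=\sum_k\big(\gamma_k\Theta(\,\cdot-z_k)+m_k\Theta''(\,\cdot-z_k)\big)+o(\eps^4),\qquad m_k=\frac{3i}{16\pi^3}\,\eps^4\,\overline{S_k(\Lambda_0)} .
\]

\emph{Step 3: the obstruction.} By~\eqref{moments}, the integral of $U^2dz$ over a fixed small circle about the $k$-th vortex vanishes. Computing the residue gives
\[
\gamma_k\V_k(z)+\sum_jm_j\frac{\partial S_j}{\partial\zeta_k}(z)=o(\eps^4),\qquad z=(z_1,\dots,z_4).
\]
In particular there is $z^*\in Y$ with $|z-z^*|=O(\eps^4)$. Let $v=d\zeta/d\tau$ at $z^*$. Since $J(z^*)$ is symmetric and annihilates $v$, we have $\sum_kv_k\gamma_k\V_k(z)=O(\eps^8)$. Multiply the last display by $v_k/\eps^4$, sum over $k$, and pass to the limit. The result is $\sum_j\overline{S_j}\,dS_j/d\tau=0$ at $\Lambda_0$, contrary to Step~1.
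\end{proof}

\section{Global continuation}\label{globalsection}

We first prove a statement valid for all data. The argument is in the spirit of Rabinowitz~\cite{R}. The difference is that all isolated point vortex solutions have degrees of the same sign, so they cannot cancel one another.

\begin{theorem}[Preliminary global continuation]\label{prelim}
Every isolated point of $\sol_0$ is the initial point of an injective continuous curve in $\sol$ that is real-analytic and has $\eps>0$ off a discrete set of parameter values, and that satisfies one of the following.
\begin{enumerate}[label=\rm(A\arabic*)]
\item It is defined for $s\in[0,\infty)$, and $1/d(s)+H(s)\to\infty$ as $s\to\infty$.
\item It ends at a non-isolated point of $\sol_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sets $\sol$ and $\sol_0$ are closed and semianalytic in $\mathcal O$. By \L ojasiewicz's theorem~\cite{L1}, $\mathcal O$ has a locally finite triangulation, with analytically embedded open simplices, in which both are subcomplexes. Isolated points of $\sol_0$ are vertices, and the non-isolated points form a subcomplex $\mathscr N$ containing every edge of $\sol_0$. Let $\mathscr K$ be the component of $\sol$ containing the given point.

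If $\mathscr K$ meets $\mathscr N$, a shortest edge path from the given point to $\mathscr N$ satisfies (A2). Suppose it does not. We claim that $\mathscr K$ is not compact. Otherwise there is an open set $\mathcal U\Subset\mathcal O$ with $\mathscr K\subset\mathcal U$ and $\overline{\mathcal U}\cap\sol=\mathscr K$. By homotopy invariance, the degree of $\F(\,\cdot\,,\eps)$ on $\{x:(x,\eps)\in\mathcal U\}$ is independent of $\eps\ge0$. It is zero for large $\eps$, when this set is empty. At $\eps=0$ it is a nonempty sum of degrees of isolated zeros of a holomorphic map, and so is positive. This contradiction proves the claim.

The edges of $\mathscr K$ thus form an infinite, connected, locally finite graph. By K\"onig's lemma, it contains an infinite simple path from the given vertex. This path eventually leaves every compact subset of $\sol$, so Proposition~\ref{compact} gives (A1).
\end{proof}

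The next two lemmas exclude (A2) and the growth of $H$. The first is a periodic analogue of a count of O'Neil~\cite{ON}, proved by the method used for products of powers of linear functions; compare~\cite{OT}.

\begin{lemma}[Point vortex count]\label{count}
For non-resonant data, $\sol_0$ is finite, and it has $(M-1)!$ points counted with multiplicity. If the circulations have the same sign, all of them are non-degenerate.
\end{lemma}

\begin{proof}
For complex parameters $a_{jk}=a_{kj}$ and $b_k$ with $\sum b_k=0$, consider the system
\[
F_k:=\sum_{j\ne k}a_{jk}\Theta(\zeta_k-\zeta_j)-b_k=0,\qquad\zeta_M=0 ,
\]
whose last equation follows from the others. Suppose the parameters converge while the solutions leave every compact subset of the configuration space. Along a subsequence, one of two things happens. A nonempty proper subset $I$ of the points may move infinitely far below the rest. Then summing $F_k$ over $I$ gives $\sum_{k\in I,\,j\notin I}a_{jk}=2T\sum_{k\in I}b_k$ in the limit. Or the points converge, and those with some common limit $p$ form a set $I$ with $|I|\ge2$. Then summing $(\zeta_k-p)F_k$ over $I$ gives $\sum_{j,k\in I,\,j<k}a_{jk}=0$.

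The complement of these finitely many complex hyperplanes is connected, and over it the solution set is proper. Each fiber is a compact complex analytic subset of an open set in $\C^{M-1}$, hence finite, and the total multiplicity is constant. The choice $a_{jk}=\gamma_j\gamma_k$, $b_k=c\gamma_k$ lies in this complement by~\eqref{R1} and~\eqref{R2}.

Finally take $a_{jk}>0$ and $b=0$. As $\re\Theta(z)$ has the sign of $-\im z$, the equation for a highest point forces all points to be real. For each of the $(M-1)!$ cyclic orders, the solutions are the critical points of $\sum_{j<k}a_{jk}\log|\sin(\pi(\zeta_j-\zeta_k)/T)|$ on an open simplex. This function has negative definite Hessian and tends to $-\infty$ at the boundary. So there is exactly one solution for each order, and it is non-degenerate.
\end{proof}

\begin{lemma}[Height bound]\label{height}
For non-resonant data, $H$ is bounded on the set of streets.
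\end{lemma}

\begin{proof}
The cores have perimeter less than $|\gamma_k|/q_*$. If $H\to\infty$ along a sequence, we can therefore find horizontal lines whose distance from all cores tends to infinity, with a fixed nonempty proper set $I$ of cores below them. On these lines $U\to U_--\gamma_I/T$ by~\eqref{sheet}. By~\eqref{moments}, the integral of $U^2dz$ over one period of such a line is $TU_-^2$. Hence $\gamma_I=0$ or $\gamma_I=2TU_-=\sigma-2Tc$. Either $I$ or its complement then violates~\eqref{R1}.
\end{proof}

It remains to understand collisions between vortices of the same sign.

\begin{proposition}[Co-rotating collisions]\label{corotating}
Let the data be non-resonant. Consider a sequence of streets with $d\to0$, along which cores of opposite sign stay a fixed positive distance apart. Then all circulations have the same sign. Along a subsequence, $q\to q_*$ and, after a translation, the cores converge to segments of lengths $T\gamma_k/\sigma$ that fill one horizontal line.
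\end{proposition}

\begin{proof}
By Lemma~\ref{height}, we may assume that $q_n\to q\in[q_*,\infty]$, that $K_k^n\to K_k$, and that $U_n\to U$ off the limiting cores. We work in the plane, with all translates of the cores.

\emph{Step 1: $q<\infty$.} Otherwise the $K_k$ are points, and those at some point $p$ form a set $I$ with $|I|\ge2$, all of one sign. By~\eqref{sheet}, $U$ has a simple pole at $p$ with residue $\gamma_I/(2\pi i)$. Integrate $(z-p)U_n^2\,dz$ over a small circle about $p$. Then~\eqref{moments} and the isoperimetric inequality give
\[
\gamma_I^2=\lim_{n\to\infty}4\pi q_n^2\sum_{k\in I}\operatorname{area}(K_k^n)\le\sum_{k\in I}\gamma_k^2 ,
\]
which is false for circulations of one sign. So $q<\infty$ and $\per(K_k)=|\gamma_k|/q>0$.

\emph{Step 2: cores that touch are collinear segments.} Let two different limiting cores $K,K'$ share a point $p$. Choose a closed disc $B$ about $p$ such that, for large $n$, the disc of twice the radius meets cores of only one sign. Let $C$ be a convex polygon in the larger disc. Cauchy's theorem on $C\cap\fluid_n$ and $|U_n|\le q_n$ show that the total length of $\partial\fluid_n\cap C$ is at most the length of $\partial C\cap\fluid_n$. Adding the length of $\partial C\setminus\fluid_n$ to both sides gives
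\[
\textstyle\sum_j\per(K_j^n\cap C)\le\per(C),
\]
the sum being over all cores and translates. Put $E=K\cap B$ and $E'=K'\cap B$, and let $C$ contain their convex hull in its interior. Let $n\to\infty$, and then shrink $C$ to the hull. We get
\[
\per(E)+\per(E')\le\per(\operatorname{conv}(E\cup E')).
\]
By Cauchy's formula, the perimeter is the integral of the width over all directions. The projections of $E$ and $E'$ onto any line are intervals containing the projection of $p$. The inequality therefore forces them to have no other common point. Hence $z-p$ and $z'-p$ point in opposite directions for all $z\in E\setminus\{p\}$ and $z'\in E'\setminus\{p\}$. So $K$ and $K'$ are collinear segments that meet end to end.

Consequently each component of the union of the limiting cores is either a single core or a \emph{chain} of two or more collinear segments of one sign. Since $d\to0$, there is at least one chain. By periodicity and the height bound, a chain is either a compact segment or a whole horizontal line.

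\emph{Step 3: the limiting flow.} If $K_k$ is a segment, then $\mu_k^n$ converges to $\pm2q$ times arc length on it. By~\eqref{sheet} and the Plemelj formula, the one-sided limits of $U$ at interior points of a segment in a chain differ by a constant of modulus $2q$. But $|U|\le q$, so these limits are opposite constants of modulus $q$. Thus $U$ is constant on the components of the fluid adjacent to the chain, with different values on the two sides. A compact chain has the same component on both sides, so every chain is a horizontal line.

Take the lowest such line, and let $I$ index its cores. The fluid below it is connected, so $U\equiv U_-$ there and $q=q_*$. The jump across the line is $-\gamma_I/T=-2U_-$. Hence the circulations outside $I$ sum to $2Tc$, and~\eqref{R1} forces $I=\{1,\dots,M\}$. The length of $K_k$ is then $|\gamma_k|/(2q_*)=T\gamma_k/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
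By Lemma~\ref{count}, $\sol_0$ is finite and nonempty. Theorem~\ref{prelim} therefore gives a curve satisfying (A1) from each of its points. Being injective, the curve meets $\sol_0$ finitely many times. Near a non-degenerate point of $\sol_0$, the implicit function theorem shows that $\sol$ is an arc ending at that point, so the curve cannot pass through it at any $s>0$. With Proposition~\ref{equivalence} and Lemma~\ref{convex}, this proves (a). Part (b) follows from (A1) and Lemma~\ref{height}.

If (c) failed along some sequence $s_n\to\infty$, Proposition~\ref{corotating} would force the circulations to have the same sign. In case (d), that proposition applies to every sequence $s_n\to\infty$ and gives the stated limits. There are no exceptional points, by Lemma~\ref{count}. Finally, $\eps(s)$ is continuous and runs from $0$ to $1/q_*$, so every $q>q_*$ is attained. No other value is possible, by Lemma~\ref{convex}.
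\end{proof}

\section{Applications}\label{applications}

\subsection{Classification of von K\'arm\'an streets}

Let $M=2$, $\gamma_1=-\gamma_2=\gamma>0$, and $q>|c|$. Put $g=-c/q\in\mathbb D$ and $L=\gamma/q$. We first describe all streets by a formula; an equivalent description through prime functions, for the symmetric cases, is in~\cite{CG}.

For a street, $G=U/q$ is a proper map of degree $2$ from the annulus $\hfluid$ to $\mathbb D$. It has two distinct branch values $a,b$, and they differ from $g$ because $G=g$ at both ends. The double of $\hfluid$ is the torus
\[
y^2=(G-a)(1-\bar aG)(G-b)(1-\bar bG).
\]
The form $G\,dz$ extends to it by reflection, and $dG/y$ has no zeros or poles. Comparing divisors gives
\begin{equation}\label{dz}
dz=\frac{iN\,dG}{(G-g)(1-\bar gG)\,y}
\end{equation}
for a constant $N$. Choose the sign of $y$ so that $y=G|G-a||G-b|$ on $\Gamma_1$. With $d\theta$ denoting arc length on $\mathbb T$, we have $dz=\overline G\,r\,d\theta$ along $\Gamma_1$ and $dz=-\overline G\,r\,d\theta$ along $\Gamma_2$, where
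\[
r(G)=\frac{N}{|G-g|^2\,|G-a|\,|G-b|}.
\]
Thus $N>0$, $r$ is the radius of curvature, and $K_2$ is a point reflection of $K_1$. The boundaries have length $L$ and close up, and $dz$ has residues $\pm T/(2\pi i)$. These conditions read
\begin{gather}
\int_{\mathbb T}r\,d\theta=L,\qquad\int_{\mathbb T}G\,r\,d\theta=0,\label{closing}\\
(g-a)(1-\bar ag)(g-b)(1-\bar bg)=\Big(\frac{2\pi N}{T(1-|g|^2)}\Big)^2.\label{residue}
\end{gather}
Conversely, by Lemma~\ref{embedded}, any $a\ne b$ in $\mathbb D$ and $N>0$ satisfying~\eqref{closing} and~\eqref{residue} determine a street.

\begin{proof}[Proof of Theorem~\ref{karman}\,{\rm(a)}]
Set $Q=y^2/(NG)^2$, which equals $|G-a|^2|G-b|^2/N^2$ on $\mathbb T$. By the Fej\'er--Riesz theorem, the pairs $(\{a,b\},N)$, with $a=b$ allowed, correspond bijectively to the positive trigonometric polynomials $Q$ of degree at most $2$. Condition~\eqref{residue} prescribes the value of the polynomial $G^2Q$ at $g$. It defines a three-dimensional affine space $\mathcal A$ of real trigonometric polynomials, whose directions are $|G-g|^2p$ with $p$ real of degree at most $1$. Adding a large multiple of $|G-g|^2$ shows that $\mathcal A$ has positive elements. On the closed convex set $\mathcal A\cap\{Q\ge0\}$ consider
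\[
\mathcal E(Q)=\int_{\mathbb T}\Big(\frac{2\sqrt Q}{|G-g|^4}-\frac L{2\pi}\,\frac{Q}{|G-g|^2}\Big)\,d\theta .
\]
This function is continuous and strictly concave, and it tends to $-\infty$ as $Q\to\infty$. So it has a unique maximizer. Its derivative in the direction $|G-g|^2p$ is $\int(r-L/(2\pi))\,p\,d\theta$, where $r=|G-g|^{-2}Q^{-1/2}$. If $Q$ has a zero on $\mathbb T$, then $r$ is not integrable, and the one-sided derivative with $p=1$ is $+\infty$. The maximizer is therefore positive. It is the unique critical point, and being critical is equivalent to~\eqref{closing}. Hence~\eqref{closing}--\eqref{residue} has exactly one solution.

It remains to decide when this solution has $a=b$. In that case $a\ne g$ by~\eqref{residue}, and the second condition in~\eqref{closing} says that the residues of~\eqref{dz} at $g$ and $a$ cancel:
\[
(1-|g|^2)(1-\bar ag)=(1-|a|^2)(1-a\bar g).
\]
This holds exactly when $a=-g$. Then~\eqref{residue} says that $g$ is real and $N=T|g|(1-g^4)/\pi$, and we compute $\int r\,d\theta=2\pi N/(1-g^4)=2T|g|$. So $a=b$ if and only if $g$ is real and $L=2T|g|$, that is, $c=\pm\gamma/(2T)$. The necessity of $q>|c|$ is in Lemma~\ref{convex}.
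\end{proof}

\subsection{Limiting shapes}

\begin{proof}[Proof of Theorem~\ref{karman}\,{\rm(b)}]
As $q\searrow|c|$ we have $g\to g_*=-c/|c|$ and $L\to L_*=\gamma/|c|$, and $N\to0$ by~\eqref{residue}. Along a subsequence, $a\to a_*$, $b\to b_*$, and $r\,d\theta$ converges to a measure $\nu$ on $\mathbb T$. This measure has mass $L_*$ and barycenter $0$, and it is supported in $\{g_*,a_*,b_*\}$. Since $dz=\overline G\,r\,d\theta$, the core $K_1$ converges to the polygon with sides $\overline G\,\nu(\{G\})$. It suffices to identify $\nu$.

Suppose $c$ is not real. If $a_*,b_*\ne g_*$, the left side of~\eqref{residue} tends to $g_*^2|g_*-a_*|^2|g_*-b_*|^2\neq0$. This number must be positive, which is impossible. So $\nu$ is supported on $g_*$ and at most one other point. It therefore has equal atoms at $\pm g_*$, and the limit is the stated segment.

Suppose $c$ is real. Replacing $G$ by $-G$ if necessary, we may assume $g_*=1$. By uniqueness, $r(\overline G)=r(G)$. Along a subsequence, one of two cases holds.

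\emph{Case 1: $a$ and $b$ are real.} Then $\nu$ has equal atoms at $\pm1$, and the limit is a horizontal segment of length $L_*/2$. The core is symmetric about a vertical line and disjoint from its translate, so its width is less than $T$. Hence $L_*\le2T$.

\emph{Case 2: $b=\bar a$.} Here $a_*\ne1$, because $\nu$ has barycenter $0$. By~\eqref{residue}, $2\pi N/(1-g^2)\to T|1-a_*|^2$. Since $(1-g^2)|G-g|^{-2}$ is the Poisson kernel, $\nu(\{1\})=T$. The remaining mass is shared equally by $a_*$ and $\bar a_*$, so $|a_*|=1$ and
\[
T+(L_*-T)\re a_*=0 .
\]
Hence $L_*\ge2T$. If $L_*>2T$, the limit is the stated isosceles triangle.

Thus only Case 2 can occur when $|c|<\gamma/(2T)$, and only Case 1 when $|c|>\gamma/(2T)$.
\end{proof}

\subsection{Streets with fixed conformal centers}

The curve $\mathscr C_{\rm vk}$ of~\cite[Corollary 1.3]{OW} consists of streets with $\gamma=1$, $T=\pi$, and variable $c$. Each fluid domain is the image, under an odd conformal map preserving $\pm i\infty$, of the cylinder with the two discs of radius $\rho$ centered at $\pm(\pi/4+i)$ removed. The velocity is even. Here $\rho<\rho_*=\frac12\sqrt{4+\pi^2/4}$, the radius at which the discs touch.

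\begin{corollary}[No corners]\label{nocorners}
For each $\rho_0>0$, the curvature of the cores is uniformly bounded on the part of $\mathscr C_{\rm vk}$ where $\rho\ge\rho_0$. Along any sequence with $\rho\to\rho_*$, we have $q\to0$ and the perimeters tend to infinity.
\end{corollary}

\begin{proof}
The deck transformation of $G$ is $\zeta\mapsto-\zeta$, with fixed points $0$ and $\pi/2$. The reflection $\zeta\mapsto\pi/2-\bar\zeta$ preserves the circular domain, fixes $\pm i\infty$, and commutes with it. So it descends to a hyperbolic reflection of $\mathbb D$ that fixes $g$ and exchanges $a$ and $b$. Let $P_p(G)=(1-|p|^2)/|G-p|^2$. The function
\[
\Phi(p)=\int_{\mathbb T}\frac{P_g\sqrt{P_aP_b}}{P_p}\,d\theta
\]
is invariant under this reflection, by the transformation law of the Poisson kernel. By~\eqref{closing}, $\Phi(p)=\Phi(0)(1+|p|^2)/(1-|p|^2)$, so the reflection fixes $0$. After rotating $G$, which preserves~\eqref{closing} and the moduli in~\eqref{residue}, we may assume $g\ge0$ and $b=\bar a$.

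We claim that $g$ stays away from $1$ for $\rho\ge\rho_0$. If $g\to1$ and $a\to1$, then $r\,d\theta/L$ concentrates at $1$, contrary to~\eqref{closing}. If $g\to1$ while $a$ stays away from $1$, then the covering splits into two sheets near $G=1$, and the harmonic measure of one boundary curve at $+i\infty$ tends to $0$. But $\rho_*<\pi/2$, so each circle can be reached from $+i\infty$ through a vertical half-strip of fixed width in the circular domain. Both harmonic measures are therefore bounded below, and the claim follows.

Next, $a$ stays away from $g$. Otherwise the branch values would merge inside $\mathbb D$ and the modulus of the annulus would tend to infinity, which is impossible for $\rho\ge\rho_0$. By~\eqref{residue}, $N$ is bounded below, so the curvature $1/r\le16/N$ is bounded. If $\rho\to\rho_*$, the modulus tends to $0$. This forces $|a|\to1$, and then $1/q=\int r\,d\theta\to\infty$.
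\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} G.~R. Baker, P.~G. Saffman, and J.~S. Sheffield, \emph{Structure of a linear array of hollow vortices of finite cross-section}, J. Fluid Mech. 74 (1976), 469--476.

\bibitem{CWW} R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Desingularization and global continuation for hollow vortices}, Ann. PDE 12 (2026), Paper No.~7.

\bibitem{CG} D.~G. Crowdy and C.~C. Green, \emph{Analytical solutions for von K\'arm\'an streets of hollow vortices}, Phys. Fluids 23 (2011), 126602.

\bibitem{EL} A.~Eremenko and E.~Lundberg, \emph{Quasi-exceptional domains}, Pacific J. Math. 276 (2015), 167--183.

\bibitem{JQW} I.-J. Jeong, G.~Qin, and K.~Woo, \emph{A variational theory for von K\'arm\'an vortex streets}, arXiv:2611.26051 (2026).

\bibitem{JT} M.~Jeong and M.~Taniguchi, \emph{Bell representations of finitely connected planar domains}, Proc. Amer. Math. Soc. 131 (2003), 2325--2328.

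\bibitem{L1} S.~\L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 449--474.

\bibitem{L2} S.~\L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{Lo} I.~Loutsenko, \emph{Integrable dynamics of charges related to the bilinear hypergeometric equation}, Comm. Math. Phys. 242 (2003), 251--275.

\bibitem{OW} V.~N. Oikonomou and S.~Walsh, \emph{Global bifurcation of hollow vortex streets}, arXiv:2512.19619 (2025).

\bibitem{ON} K.~A. O'Neil, \emph{Stationary configurations of point vortices}, Trans. Amer. Math. Soc. 302 (1987), 383--425.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. 120 (1995), 1--14.

\bibitem{R} P.~H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

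\bibitem{T} M.~Traizet, \emph{Hollow vortices and minimal surfaces}, J. Math. Phys. 56 (2015), 083101.

\end{thebibliography}
\end{document}
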